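\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hi}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\bF}{\mathbf F}
\newcommand{\bB}{\mathbf B}
\newcommand{\bff}{\mathbf f}
\newcommand{\bb}{\mathbf b}
\newcommand{\Ex}{\mathbb E}
\newcommand{\heading}[1]{\section*{\centerline{\normalsize\bfseries #1}}}

\title{How Much Information Does\\ Unsharp Objectification Allow?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Busch conjectured that an informative unitary measurement cannot always
leave object and apparatus in a mixture of near-eigenstates of the
pointer. This is proved here in an optimal quantitative form, for
arbitrary pointer observables and apparatus states. If the outcome
distributions of two orthogonal object states are at total variation
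distance $D$, then for four superpositions of them, prepared with
visibility $v$, the mean probability $\eps$ with which objectification
fails is at least $\frac12(1-\sqrt{1-v^2D})$. This value is attained for
all $v$ and $D$. For pure preparations the information is thus at most
$4\eps$, whereas known bounds on intrinsic randomness leave room for
$2\sqrt\eps$. It is further shown that unsharp objectification for all
preparations forces the outcome to be fixed in advance by the apparatus,
up to an error below $2.37$ times the tolerance, whatever the dimensions
and the number of outcomes. For sharp and unsharp position observables
the least achievable tolerance is found exactly: it is the distance of
the observable from the trivial ones.
\end{abstract}

\heading{1. Introduction}

The insolubility theorems of quantum measurement theory state that a
unitary interaction which always ends in a mixture of states with
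definite pointer values reveals nothing about the object (Wigner, 1963,
Fine, 1970, Shimony, 1974, Brown, 1986, Busch and Shimony, 1996, Stein,
1997). Busch (1998) extended this to those unsharp pointers whose
effects have eigenvalue 1. For the remaining, genuinely unsharp pointers
he proposed {\sl unsharp objectification}, where each component of the
final mixture need only give its pointer value a probability close to
one. He conjectured that this, too, is unattainable. Busch and Jaeger
(2010) record that a general proof was still lacking.

Approximate pointer states were considered by Bassi and Ghirardi (2000),
who assume a highly reliable apparatus and a fixed ensemble of pure
apparatus states. Gr\"ubl (2003) admits mixed states; his conclusion
concerns the final state as a whole and not its decompositions. The
difficulty of Busch's question is that the measurement may be
arbitrarily inaccurate, while the decomposition of the final state may
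be chosen anew for each preparation of the object.

The strongest results known to me come from the study of quantum random
number generators, where the same optimisation appears as the guessing
probability of an eavesdropper (Cao, Zhou and Ma, 2015, Senno, Strohm
and Ac\'{\i}n, 2023). For given finite data it can be bounded or
computed by semidefinite programming (Bischof, Kampermann and Bru\ss,
2017, D'Avino {\sl et al.}, 2026). The former authors also observed
numerically that several inputs can certify more randomness than one.
Curran {\sl et al.}\ (2025, Corollary 1) obtain a closed bound which, in
the present language, reads as follows. If a measured effect has extreme
eigenvalues $a\ge b$ with $a+b\le1$, then for some preparation
objectification fails with probability
$\eps\ge\frac12(\sqrt a-\sqrt b)^2$. This already implies a qualitative
version of the conjecture. In terms of the information $D=a-b$ alone it
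gives
\begin{equation}\label{old}
\eps\ \ge\ \tfrac12\big(1-\sqrt{1-D^2}\big).
\end{equation}
That bound is optimal if the apparatus may be tailored to the
preparation.

In the measurement problem, however, one apparatus has to serve all
preparations. I show that $D^2$ in (\ref{old}) can then be replaced by
$D$. Four preparations suffice, they need not be pure, and for them the
resulting inequality is the best possible (Theorem 1). I then describe
the schemes that achieve unsharp objectification for all preparations
(Theorem 2), and determine the least achievable error for every smeared
position observable (Theorem 3). Stein's commutation lemma, on which
Busch's proof rests, is replaced by an average over relative phases and
a minimax argument.

\heading{2. Measurement Schemes and Reading Scales}

All Hilbert spaces are separable. States are density operators,
observables are positive operator valued ({\sc pov}) measures, and
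$P[\fii]$ is the projection onto a unit vector $\fii$. A measurement
scheme $\mathcal M=\langle\hi_\A,\rho_\A,U,Z\rangle$ for an object with
Hilbert space $\hi$ consists of an apparatus space, an apparatus state,
a unitary operator on $\hi\otimes\hi_\A$, and a pointer observable $Z$
on a measurable space $(\Omega,\Sigma)$. The apparatus may include any
part of the environment. No condition is imposed on $Z$.

Fix a {\sl reading scale}, that is, a finite or countable measurable
partition $\Omega=\bigcup_iX_i$, and put
$$
F_i\ =\ U^*\big(I\otimes Z(X_i)\big)U .
$$
The measured observable $E$ is defined by probability reproducibility.
On the reading scale this says, for all object states $\rho$,
\begin{equation}\tag{PR}
p_\rho(i)\ :=\ \tr[E(X_i)\rho]\ =\ \tr[F_i\,\rho\otimes\rho_\A].
\end{equation}
Outcome distributions will be compared in the total variation distance
$$
d(p,q)\ =\ \max_J\big(p(J)-q(J)\big)\ =\ 1-\sum_i\min\{p(i),q(i)\},
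$$
where $J$ runs over all sets of indices. The observable is {\sl trivial}
on the reading scale if $p_\rho$ does not depend on $\rho$.

\heading{3. The Problem of Unsharp Objectification}

Write $\rho'=U(\rho\otimes\rho_\A)U^*$ for the final state. The
following is necessary for unsharp objectification in Busch's sense.

\begin{itemize}
\item {\bf Unsharp mixture condition} with tolerance $\eps$: there are
positive trace class operators $\rho''_i$ such that
\begin{equation}\tag{UM}
\rho'=\sum_i\rho''_i,\qquad
\sum_i\tr\big[I\otimes Z(X_i)\,\rho''_i\big]\ \ge\ 1-\eps .
\end{equation}
\end{itemize}

The components need only be near-eigenstates on average. They need not
be orthogonal, they may depend on $\rho$ in any way, and no ignorance
interpretation is assumed. I call the infimum of the admissible
tolerances the {\sl objectification defect} $\eps(\rho)$, and write
$\eps(\fii)$ and $p_\fii$ when $\rho=P[\fii]$. Since decompositions can
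be mixed, $\eps(\rho)$ is convex in $\rho$. The hypotheses of Busch's
theorem, the pointer mixture condition and pointer value definiteness,
together imply $\eps(\rho)=0$.

\medskip\noindent
{\bf Theorem 1 (Trade-off).} Let $\fii_0,\fii_1\in\hi$ be orthonormal,
let $D=d(p_{\fii_0},p_{\fii_1})$, and let $0\le v\le1$. For $k=0,1,2,3$
(modulo 4) put
$$
\psi_k=\frac{\fii_0+\mathrm i^k\fii_1}{\sqrt2},\qquad
\rho_k=\frac{1+v}2\,P[\psi_k]+\frac{1-v}2\,P[\psi_{k+2}].
$$
Then for every measurement scheme and reading scale
\begin{equation}\label{main}
\frac14\sum_{k=0}^3\eps(\rho_k)\ \ge\
\frac12\Big(1-\sqrt{1-v^2D}\Big)\ \ge\ \frac{v^2D}4 .
\end{equation}
For each pair $(v,D)\in[0,1]^2$ there is a scheme for which the first
inequality is an equality. Genuinely unsharp pointers come arbitrarily
close to this.

\medskip\noindent
{\bf Corollary.} Let $\hi_0$ be a closed subspace of $\hi$. If
$\eps(\fii)\le\eps\le\frac12$ for all unit vectors $\fii\in\hi_0$, then
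\begin{equation}\label{cor}
d(p_\rho,p_\sigma)\ \le\ 4\eps(1-\eps)
\end{equation}
for all states $\rho,\sigma$ supported in $\hi_0$.

\medskip
For $\eps=0$ this is Busch's theorem. As in his proof, triviality is
obtained on the reading scale to which the hypothesis refers.

The next result says that there is essentially one way to achieve (UM)
for all preparations: the apparatus must carry the outcome before it
meets the object.

\medskip\noindent
{\bf Theorem 2 (Predetermination).} Suppose $\eps(\fii)\le\eps$ for all
unit vectors $\fii\in\hi_0$, and let $C=(3+\sqrt3)/2<2.37$. Then there
is a single decomposition $\rho_\A=\sum_i\alpha_i$ into positive
operators such that, for all states $\rho$ supported in $\hi_0$,
\begin{equation}\label{pre}
\sum_i\tr\big[I\otimes Z(X_i)\,U(\rho\otimes\alpha_i)U^*\big]
\ \ge\ 1-C\eps .
\end{equation}
In particular $d(p_\rho,\lambda)\le C\eps$ for all these states, where
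$\lambda(i)=\tr\alpha_i$.

\medskip
For position measurements the last estimate holds with the constant 1,
and it has a converse. Define the distance of $E$ from the trivial
observables by
$$
R(E)\ =\ \inf_\lambda\,\sup_\rho\,d(p_\rho,\lambda),
$$
where $\lambda$ runs over the probability distributions on the reading
scale and $\rho$ over all states.

\medskip\noindent
{\bf Theorem 3 (Position measurements).} Let $Q$ be the position
operator in $\hi=L^2(\mathbb R)$, and let $f_i\ge0$ be measurable
functions with $\sum_if_i=1$. Then
\begin{equation}\label{pos}
\inf_{\mathcal M}\,\sup_\rho\,\eps(\rho)\ =\ R(E),
\end{equation}
where the infimum is over all schemes with $E(X_i)=f_i(Q)$. The
inequality $\sup_\rho\eps(\rho)\ge R(E)$ holds more generally whenever
all $E(X_i)$ commute with a unitary operator $W$ whose powers tend
weakly to zero.

\heading{4. Proof of the Trade-off Theorem}

Let $\omega=\sum_aw_aP[u_a]$ be a state, with orthonormal $u_a$. For
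bounded operators $X,Y$ write $X_{ab}=\langle u_a|Xu_b\rangle$ and
$$
\langle X,Y\rangle_\omega\ =\ \tr\big[X^*\omega^{1/2}Y\omega^{1/2}\big]
\ =\ \sum_{a,b}\sqrt{w_aw_b}\;\overline{X_{ab}}\,Y_{ab}.
$$
This is a positive semidefinite form, with seminorm $\|\cdot\|_\omega$.
It is real on pairs of self-adjoint operators and nonnegative on pairs
of positive operators, and $\langle I,Y\rangle_\omega=\tr[\omega Y]$.
From $\sqrt{w_aw_b}\le\frac12(w_a+w_b)$ we get
\begin{equation}\label{amgm}
\|X\|_\omega^2\ =\ \|X^*\|_\omega^2\ \le\
\tfrac12\tr\big[\omega(XX^*+X^*X)\big].
\end{equation}
For $\omega=\rho_\A$ we use the subscript $\A$. We also need the
harmonic mean $h(x,y)=2xy/(x+y)$, with $h(0,0)=0$. It is at most
$\sqrt{xy}$. It is concave and homogeneous of degree one, and hence
superadditive.

The following lemma is standard. Part (a) is a form of the theorem of
Hughston, Jozsa and Wootters (1993), and part (b) is an estimate of the
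kind used for the quantum Fisher information (Braunstein and Caves,
1994). The form $\langle\cdot,\cdot\rangle_\omega$ is familiar from the
square-root measurement (Barnum and Knill, 2002), whose success
probability was averaged over mutually unbiased bases by Berta, Coles
and Wehner (2014).

\medskip\noindent
{\bf Lemma 1.} (a) The decompositions $\omega=\sum_i\omega_i$ into
positive operators are exactly the families
$\omega_i=\omega^{1/2}B_i\omega^{1/2}$ with $B_i\ge0$ and $\sum_iB_i=I$.

(b) If $F$ is bounded and self-adjoint and $-I\le B\le I$, then
$$
\langle F,B\rangle_\omega^2\ \le\ \sum_{a,b}h(w_a,w_b)\,|F_{ab}|^2 .
$$

\noindent{\sl Proof.} (a) Since $\omega_i\le\omega$, the formula
$\langle\omega^{1/2}\xi|B_i\omega^{1/2}\xi'\rangle
=\langle\xi|\omega_i\xi'\rangle$ defines a positive contraction $B_i$ on
the support of $\omega$. The partial sums of the $B_i$ are contractions,
and they increase to the identity there. Add the projection onto
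$\ker\omega$ to one of the $B_i$. The converse is clear.

(b) Write $w_aw_b=h(w_a,w_b)\cdot\frac12(w_a+w_b)$ and apply the
Cauchy--Schwarz inequality, noting that
$\sum_{a,b}\frac12(w_a+w_b)|B_{ab}|^2\le\tr[\omega B^2]\le1$.
\hfill$\square$

\medskip
Conjugation by $U$ maps the decompositions of $\rho\otimes\rho_\A$ onto
those of $\rho'$. Therefore
\begin{equation}\label{var}
1-\eps(\rho)\ =\ \sup\Big\{\sum_i
\langle F_i,B_i\rangle_{\rho\otimes\rho_\A}\ :\
B_i\ge0,\ \sum_iB_i=I\Big\}.
\end{equation}

\medskip\noindent
{\sl Reduction to two outcomes.} Choose $J$ with
$p_{\fii_0}(J)-p_{\fii_1}(J)=D$. Put $\theta_i=1$ for $i\in J$ and
$\theta_i=-1$ otherwise. Let
$$
F=\sum_i\theta_iF_i,\qquad \omega_k=\rho_k\otimes\rho_\A,\qquad
g_k=\sup_{-I\le B\le I}\langle F,B\rangle_{\omega_k}.
$$
For $(B_j)$ as in (\ref{var}), the numbers
$\pi_{ij}=\langle F_i,B_j\rangle_{\omega_k}$ form a probability
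distribution. With $B=\sum_j\theta_jB_j$ we have
$\langle F,B\rangle_{\omega_k}=\sum_{i,j}\theta_i\theta_j\pi_{ij}
\ge2\sum_i\pi_{ii}-1$. Hence
\begin{equation}\label{eg}
1-2\eps(\rho_k)\ \le\ g_k .
\end{equation}

For $\chi,\chi'\in\hi$ let $\langle\chi|F|\chi'\rangle$ denote the
partial matrix element, an operator in $\hi_\A$. Suppose $\chi,\chi'$
are orthonormal, and put $A=\langle\chi|F|\chi\rangle$,
$A'=\langle\chi'|F|\chi'\rangle$ and $K=\langle\chi|F|\chi'\rangle$.
Then $F^2\le I$ implies $A^2+KK^*\le I$ and $A'^2+K^*K\le I$. By
(\ref{amgm}),
\begin{equation}\label{block}
\|A\|_\A^2+\|A'\|_\A^2+\tr\big[\rho_\A(KK^*+K^*K)\big]\ \le\ 2 .
\end{equation}

\medskip\noindent
{\sl The average over phases.} Put $A_k=\langle\psi_k|F|\psi_k\rangle$,
$G_j=\langle\fii_j|F|\fii_j\rangle$ and
$T=\langle\fii_0|F|\fii_1\rangle$. Then
$$
A_k=\tfrac12\big(G_0+G_1+\mathrm i^kT+\mathrm i^{-k}T^*\big).
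$$
The functions $1,\mathrm i^k,\mathrm i^{-k}$ of $k$ are mutually
orthogonal. Using (\ref{amgm}), and (\ref{block}) for the pair
$\fii_0,\fii_1$, we find
$$
\sum_k\|A_k\|_\A^2\ =\ \|G_0+G_1\|_\A^2+2\|T\|_\A^2
\ \le\ 2+2\langle G_0,G_1\rangle_\A .
$$
Now $\tr[\rho_\A G_j]=2p_{\fii_j}(J)-1$, and the operators $I-G_0$ and
$I+G_1$ are positive. So
$$
0\ \le\ \langle I-G_0,\,I+G_1\rangle_\A
\ =\ 1-2D-\langle G_0,G_1\rangle_\A .
$$
It is this use of positivity that makes the bound linear in $D$. We
conclude that
\begin{equation}\label{phase}
\sum_k\|A_k\|_\A^2\ \le\ 4(1-D).
\end{equation}

\medskip\noindent
{\sl The estimate of $g_k$.} Let $\rho_\A=\sum_aw_aP[u_a]$,
$s=\frac12(1+v)$ and $s'=\frac12(1-v)$. Fix $k$ and put
$K=\langle\psi_k|F|\psi_{k+2}\rangle$. The state $\omega_k$ has
eigenvectors $\psi_k\otimes u_a$ and $\psi_{k+2}\otimes u_a$, with
eigenvalues $sw_a$ and $s'w_a$. Lemma 1(b), with $h(x,y)\le\sqrt{xy}$ in
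the diagonal blocks, gives
$$
g_k^2\ \le\ s\|A_k\|_\A^2+s'\|A_{k+2}\|_\A^2
+2\sum_{a,b}h(sw_a,s'w_b)\,|K_{ab}|^2 .
$$
The same expression with $s$ and $s'$ interchanged bounds $g_{k+2}^2$.
Since $h$ is symmetric and superadditive,
$$
h(sw_a,s'w_b)+h(s'w_a,sw_b)\ \le\ (w_a+w_b)\,h(s,s')
\ =\ \tfrac12(1-v^2)(w_a+w_b).
$$
Add the two bounds and put $m_k=\|A_k\|_\A^2+\|A_{k+2}\|_\A^2$. With
(\ref{block}) for the pair $\psi_k,\psi_{k+2}$ we obtain
$$
g_k^2+g_{k+2}^2\ \le\ m_k+(1-v^2)\tr\big[\rho_\A(KK^*+K^*K)\big]
\ \le\ 2(1-v^2)+v^2m_k .
$$
Summing over $k=0,1$ and inserting (\ref{phase}) gives
$\frac14\sum_{k=0}^3g_k^2\le1-v^2D$. Hence
$\frac14\sum_kg_k\le\sqrt{1-v^2D}$, and (\ref{main}) follows from
(\ref{eg}).

\medskip\noindent
{\sl Optimality.} We use the two-qubit coupling known from the copying
machine of Niu and Griffiths (1999), here with a maximally mixed probe.
Let $\hi=\hi_\A=\mathbb C^2$, with Pauli operators $\sigma_\mu$ for the
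object and $\tau_\mu$ for the apparatus. Take $\fii_j=|j\rangle$,
$\rho_\A=\frac12I$ and $Z_\pm=\frac12(I\pm\tau_z)$. Let $U$ fix
$|00\rangle$ and $|11\rangle$, and let
$$
U|01\rangle=\sqrt{1-D}\,|01\rangle+\sqrt D\,|10\rangle,\qquad
U|10\rangle=\sqrt{1-D}\,|10\rangle-\sqrt D\,|01\rangle .
$$
With $c=\sqrt{D(1-D)}$ one has $F:=U^*\tau_zU=X+Y$, where
\begin{equation}\label{model}
X=(1-D)\,\tau_z+c\,\sigma_x\tau_x,\qquad
Y=D\,\sigma_z+c\,\sigma_y\tau_y .
\end{equation}
The measured effects are $\frac12(I\pm D\sigma_z)$, so
$d(p_{\fii_0},p_{\fii_1})=D$. Moreover $X^2=(1-D)I$, $Y^2=DI$ and
$XY+YX=0$.

Let $\omega=\omega_0=\frac14(I+v\sigma_x)$, $r=\sqrt{1-v^2}$ and
$g=\sqrt{1-v^2D}$. Then $(X+rY)^2=g^2I$. Put $B=(X+rY)/g$, or $B=0$ if
$g=0$. As $X$ commutes and $Y$ anticommutes with $\sigma_x$, we have
$\omega^{1/2}F\omega^{1/2}=\omega X+\frac r4Y$. Operators anticommuting
with $\sigma_x$ are traceless, so
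$$
\tr\big[(X+rY)(\omega X+\tfrac r4Y)\big]\ =\ 1-D+r^2D\ =\ g^2 .
$$
Thus $\langle F,B\rangle_\omega=g$. Taking $B_\pm=\frac12(I\pm B)$ in
(\ref{var}) gives $\eps(\rho_0)\le\frac12(1-g)$. The same holds for
every $\rho_k$, because $F$ and $\rho_\A$ are invariant under joint
rotations about the $z$ axis. So equality holds in (\ref{main}).

Replacing the pointer by the genuinely unsharp one
$\frac12(I\pm\eta\tau_z)$, $0<\eta<1$, multiplies both $D$ and $g$ by
$\eta$. Equality is therefore approached as $\eta\to1$. This proves
Theorem 1.

\medskip\noindent
{\sl Proof of the Corollary.} We may assume $\dim\hi_0\ge2$. For
orthonormal vectors in $\hi_0$, inequality (\ref{main}) with $v=1$ gives
$D\le4\eps(1-\eps)$. Given $J$ and any unit vectors
$\chi,\chi'\in\hi_0$, compress $\sum_{i\in J}E(X_i)$ to a
two-dimensional subspace of $\hi_0$ containing them. Then
$p_\chi(J)-p_{\chi'}(J)$ is at most the difference of the two
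eigenvalues, which is at most the value of $D$ for an orthonormal pair
of eigenvectors. Mixed states follow by averaging. \hfill$\square$

\heading{5. Proofs of Theorems 2 and 3}

For families $\mathbf X=(X^{(i)})$ of operators in $\hi_\A$, indexed by
the reading scale, put
$\langle\mathbf X,\mathbf Y\rangle
=\sum_i\langle X^{(i)},Y^{(i)}\rangle_\A$. Let $\|\mathbf X\|$ be the
associated seminorm. Write $\bF(\rho)$ for the family of partial traces
$\tr_\hi[(\rho\otimes I)F_i]$. Let $\mathcal B$ be the set of families
$\bB=(B_i)$ of positive operators in $\hi_\A$ with $\sum_iB_i\le I$. It
contains every $\bF(\rho)$, and by (\ref{amgm}) its members satisfy
$\|\bB\|\le1$. With $\alpha_i=\rho_\A^{1/2}B_i\rho_\A^{1/2}$ we have
\begin{equation}\label{pay}
\langle\bF(\rho),\bB\rangle\ =\ \sum_i\tr[F_i\,\rho\otimes\alpha_i].
\end{equation}

The set $\mathcal B$ is convex, and compact in the product of the
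ultraweak topologies. The function (\ref{pay}) is affine in each
argument and continuous in $\rho$ for the trace norm. It is continuous
in $\bB$, since its $i$-th term is continuous and lies between $0$ and
$p_\rho(i)$. It does not decrease when $I-\sum_iB_i$ is added to one of
the $B_i$. As $(P[\fii]\otimes\rho_\A)^{1/2}
=P[\fii]\otimes\rho_\A^{1/2}$, formula (\ref{var}) becomes, for vector
states,
\begin{equation}\label{pure}
1-\eps(\fii)\ =\ \max_{\bB\in\mathcal B}\,
\langle\bF(P[\fii]),\bB\rangle .
\end{equation}
The maximiser depends on $\fii$. The next lemma removes this dependence.

\medskip\noindent
{\bf Lemma 2.} Suppose $\eps(\fii)\le\eps$ for all unit vectors
$\fii\in\hi_0$. For $0<\kappa\le1$ let $\mathcal T_\kappa$ be the set of
finite rank states supported in $\hi_0$ whose eigenvalues are at most
$\kappa$, and assume it is not empty. Put
$\kappa'=\min\{\kappa,\frac12\}$ and $t=\kappa'/(1+\kappa')$. Then there
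is a decomposition $\rho_\A=\sum_i\alpha_i$ into positive operators such
that, with $\lambda(i)=\tr\alpha_i$,
\begin{equation}\label{lem2}
d(p_\rho,\lambda)\ \le\ 1-\sum_i\tr[F_i\,\rho\otimes\alpha_i]
\ \le\ \frac\eps{1-\sqrt t}
\end{equation}
for all $\rho$ in the trace norm closure of $\mathcal T_\kappa$.

\medskip\noindent
{\sl Proof.} Fix $\rho=\sum_kq_kP[e_k]\in\mathcal T_\kappa$, with
orthonormal $e_k$ and $q_k>0$. For $k\ne l$ we have
$\sqrt{q_kq_l}\le\kappa'$, and so
\begin{equation}\label{qq}
(1-t)\,q_kq_l\ \le\ t\sqrt{q_kq_l}.
\end{equation}
Put $\bF^{kl}=(\langle e_k|F_i|e_l\rangle)_i$ and
$\bff=\bF(\rho)=\sum_kq_k\bF^{kk}$. By (\ref{amgm}) and $F_i^2\le F_i$,
\begin{equation}\label{rows}
\sum_{k,l}\sqrt{q_kq_l}\,\|\bF^{kl}\|^2
\ =\ \sum_i\|F_i\|^2_{\rho\otimes\rho_\A}\ \le\ \sum_ip_\rho(i)\ =\ 1 .
\end{equation}

Choose a random unit vector $\fii\in\hi_0$ as follows. With probability
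$tq_k$ it is $e_k$. With the remaining probability $1-t$ it is
$\sum_k\sqrt{q_k}\,z_ke_k$, where the $z_k$ are independent and uniform
on $\{\pm1,\pm\mathrm i\}$. In the second case
$$
\bF(P[\fii])\ =\ \bff+\sum_{k\ne l}\sqrt{q_kq_l}\;
\overline{z_k}z_l\,\bF^{kl},
$$
and the random variables $\overline{z_k}z_l$, $k\ne l$, are orthonormal
with mean zero. Thus $\Ex\,\bF(P[\fii])=\bff$. By (\ref{qq}) and
(\ref{rows}),
\begin{align*}
\Ex\,\|\bF(P[\fii])-\bff\|^2
&=t\sum_kq_k\|\bF^{kk}\|^2-t\|\bff\|^2
+(1-t)\sum_{k\ne l}q_kq_l\|\bF^{kl}\|^2\\
&\le t\,\big(1-\|\bff\|^2\big).
\end{align*}

For each of the finitely many values of $\fii$ choose a maximiser
$\bB(\fii)$ in (\ref{pure}). Let $\bb=\Ex\,\bB(\fii)\in\mathcal B$. Then
$\Ex\,\|\bB(\fii)-\bb\|^2\le1-\|\bb\|^2$, and the Cauchy--Schwarz
inequality gives
\begin{align*}
1-\eps\ &\le\ \langle\bff,\bb\rangle
+\Ex\,\big\langle\bF(P[\fii])-\bff,\ \bB(\fii)-\bb\big\rangle\\
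&\le\ \langle\bff,\bb\rangle
+\sqrt{t\,(1-\|\bff\|^2)(1-\|\bb\|^2)}\\
&\le\ \langle\bff,\bb\rangle
+\sqrt t\,\big(1-\langle\bff,\bb\rangle\big).
\end{align*}
The last step uses $(1-x^2)(1-y^2)\le(1-xy)^2$ and
$\langle\bff,\bb\rangle\le\|\bff\|\,\|\bb\|\le1$. So for every
$\rho\in\mathcal T_\kappa$ there is a $\bb\in\mathcal B$ with
$\langle\bF(\rho),\bb\rangle\ge1-\eps/(1-\sqrt t)$.

We now use the minimax theorem (Sion, 1958). If $\mathcal B$ is a
compact convex set, $\mathcal T$ is a convex set, and a real function on
their product is continuous and affine in each argument, then
$\max_{\mathcal B}\inf_{\mathcal T}$ and
$\inf_{\mathcal T}\max_{\mathcal B}$ of that function coincide. Since
$\mathcal T_\kappa$ is convex, one $\bB$ serves for all
$\rho\in\mathcal T_\kappa$, and by continuity for the closure. We may
take $\sum_iB_i=I$. Then (\ref{pay}) gives the second inequality in
(\ref{lem2}). The first holds because
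$\tr[F_i\,\rho\otimes\alpha_i]\le\min\{p_\rho(i),\lambda(i)\}$.
\hfill$\square$

\medskip\noindent
{\sl Proof of Theorem 2.} Take $\kappa=1$. The closure of $\mathcal T_1$
consists of all states supported in $\hi_0$. Here $t=\frac13$, and
$1/(1-1/\sqrt3)=C$. \hfill$\square$

\medskip\noindent
{\sl Proof of Theorem 3.} Let $W$ be as in the statement. For
$E(X_i)=f_i(Q)$ one can take $W=e^{\mathrm iQ}$, by the
Riemann--Lebesgue lemma. Given a state $\rho=\sum_kq_kP[e_k]$, the
states
$$
\rho^{(N)}=\frac1N\sum_{n=1}^NW^n\rho\,W^{-n}
$$
have the same outcome distribution as $\rho$. Also
$\tr[(\rho^{(N)})^2]=N^{-2}\sum_{m,n=1}^N\gamma_{m-n}$, where
$$
\gamma_n=\sum_{k,l}q_kq_l\,|\langle e_k|W^ne_l\rangle|^2\ \to\ 0
\qquad(|n|\to\infty)
$$
by dominated convergence. Hence the largest eigenvalue of $\rho^{(N)}$
tends to zero. Once it is below $\kappa$, truncating and renormalising
the spectral decomposition shows that $\rho^{(N)}$ lies in the closure
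of $\mathcal T_\kappa$. Apply Lemma 2 with $\hi_0=\hi$ and
$\eps=\sup_\rho\eps(\rho)$. It yields one $\lambda$ with
$d(p_\rho,\lambda)\le\eps/(1-\sqrt t)$ for all $\rho$. Letting
$\kappa\to0$ gives $R(E)\le\eps$.

For the converse fix $\lambda$, and put
$\Delta=\sup_\rho d(p_\rho,\lambda)$ and
$\delta(x)=d\big((f_i(x))_i,\lambda\big)$. For each finite $J$ we have
$\sum_{i\in J}(f_i(Q)-\lambda(i)I)\le\Delta I$. There are countably many
such $J$, so $\delta(x)\le\Delta$ almost everywhere. Consider the usual
maximal coupling of the two distributions,
$$
\pi_{ii}(x)=\min\{f_i(x),\lambda(i)\},\qquad
\pi_{ij}(x)=\frac{(f_i(x)-\lambda(i))_+\,(\lambda(j)-f_j(x))_+}
{\delta(x)}\quad(i\ne j),
$$
with $0/0=0$. It satisfies $\sum_j\pi_{ij}=f_i$,
$\sum_i\pi_{ij}=\lambda(j)$ and $\sum_i\pi_{ii}=1-\delta$.

Let $\mathcal K$ have an orthonormal basis $(u_i)$ indexed by the
reading scale, and fix an index $i_0$. Take
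$\hi_\A=\mathcal K\otimes\mathcal K$ and
$$
\alpha_j=\lambda(j)\,P[u_j\otimes u_{i_0}],\qquad
\rho_\A=\sum_j\alpha_j,\qquad Z(X_i)=I\otimes P[u_i].
$$
For $\lambda(j)>0$ let
$\xi_j(x)=\sum_i\sqrt{\pi_{ij}(x)/\lambda(j)}\;u_i$. Let $V_j(x)$ be the
reflection in the hyperplane orthogonal to $u_{i_0}-\xi_j(x)$; it maps
$u_{i_0}$ to $\xi_j(x)$. Put $V_j(x)=I$ if these two vectors coincide or
if $\lambda(j)=0$. Let $U$ act on $L^2(\mathbb R,\hi_\A)$ as
multiplication by the measurable unitary-valued function
$\sum_jP[u_j]\otimes V_j(x)$. Then
$$
\tr[F_i\,\rho\otimes\alpha_j]\ =\ \tr[\rho\,\pi_{ij}(Q)].
$$
So the scheme measures $f_i(Q)$. The components
$\rho''_j=U(\rho\otimes\alpha_j)U^*$ show that
$\eps(\rho)\le\tr[\rho\,\delta(Q)]\le\Delta$ for all $\rho$. Taking the
infimum over $\lambda$ proves (\ref{pos}). \hfill$\square$

\heading{6. What Remains of Unsharp Objectification}

Busch asked whether a scheme must still give no information at all once
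definite pointer values are given up. Taken literally, the answer is no.
Consider the scheme (\ref{model}) with the pointer
$\frac12(I\pm\eta\tau_z)$. For every $\rho$ the final state is the equal
mixture of the two states $U(\rho\otimes|j\rangle\langle j|)U^*$. Each
gives its own reading a probability of at least
$\frac12(1+\eta(1-2D))$. This is as close to one as we please for small
$D>0$ and $\eta$ near 1, yet the measured observable is not trivial.
But the information so obtained is never more than four times the
probability that objectification fails, so the conjecture is correct in
substance. A tolerance of $10^{-12}$ confines any dependence of the
statistics on the object to $4\times10^{-12}$, where (\ref{old}) would
allow about $2\times10^{-6}$. No property of the apparatus enters these
bounds, so passing to a macroscopic pointer cannot help.

For position measurements the failure is complete. Let $E$ be the
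convolution of sharp position with any probability measure, however
broad, and let the cells $X_i$ be bounded. Any $\lambda$ is almost
concentrated on finitely many cells, and states localised far away give
those cells almost no weight. Thus $R(E)=1$. By Theorem 3, every scheme
measuring $E$ has preparations whose defect is arbitrarily close to 1.

Nor does it help to ask that the final state be merely close to a
suitable mixture. Suppose a state $\tilde\rho$ of object and apparatus
satisfies (UM), in place of $\rho'$, with tolerance $\eps_0$. Then
\begin{equation}\label{approx}
\sqrt{\eps(\rho)}\ \le\ \sqrt{\eps_0}+\|\rho'-\tilde\rho\|_1^{1/2}.
\end{equation}
To see this, put $\omega=\rho\otimes\rho_\A$ and
$\tilde\omega=U^*\tilde\rho\,U$. Let $(B_j)$ represent the given
decomposition of $\tilde\omega$ as in Lemma 1(a). The expression
$N(S)=(\sum_{i\ne j}\tr[F_iSB_jS^*])^{1/2}$ is a seminorm dominated by
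the Hilbert--Schmidt norm. It satisfies
$N(\tilde\omega^{1/2})\le\sqrt{\eps_0}$ and
$N(\omega^{1/2})\ge\sqrt{\eps(\rho)}$. Now (\ref{approx}) follows from
the inequality
$\|\omega^{1/2}-\tilde\omega^{1/2}\|_2^2\le\|\omega-\tilde\omega\|_1$ of
Powers and St\o rmer (1970). A unitary account in which informative
measurements acquire definite outcomes in some limit must therefore use
a convergence other than that in trace norm, as the semiclassical
treatment of Falconi, Fermanian Kammerer and Gautier (2026) does.

Two constants are left undetermined. I do not know whether $C$ in
Theorem 2 can be lowered. And although (\ref{main}) is optimal, the
Corollary assumes (UM) for all preparations in $\hi_0$, so the factor 4
in the resulting bound $d(p_\rho,p_\sigma)\le4\eps$ may not be. It
cannot be reduced below 3. Indeed, for a pure state with Bloch vector
$(x,y,z)$ the scheme (\ref{model}) has
$\langle\fii|F|\fii\rangle=Dz\,I+\mathbf a\cdot\boldsymbol\tau$, where
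$|\mathbf a|^2=(1-D)(1-Dz^2)$. Choosing
$B=\mathbf a\cdot\boldsymbol\tau/|\mathbf a|$ gives
$\eps(\fii)\le\frac14D(1+z^2)+O(D^2)$. An ideal measurement of
$\sigma_z$ has $\eps(\fii)\le\frac12(1-|z|)$. Let a classical coin in
the apparatus select the ideal measurement with probability $D/2$, and
(\ref{model}) otherwise. Then all defects are at most
$\frac12D+O(D^2)$, while the distributions for $\fii_0$ and $\fii_1$ are
at distance $\frac32D+O(D^2)$. The best factor thus lies between 3
and 4.

\section*{\normalsize References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barnum, H., and Knill, E. (2002). {\sl J.\ Math.\ Phys.} {\bf 43}, 2097.

Bassi, A., and Ghirardi, G.~C. (2000). {\sl Phys.\ Lett.\ A} {\bf 275},
373.

Berta, M., Coles, P.~J., and Wehner, S. (2014). {\sl Phys.\ Rev.\ A}
{\bf 90}, 062127.

Bischof, F., Kampermann, H., and Bru\ss, D. (2017).
Measurement-device-independent randomness generation with arbitrary
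quantum states, arXiv:1703.03330.

Braunstein, S.~L., and Caves, C.~M. (1994). {\sl Phys.\ Rev.\ Lett.}
{\bf 72}, 3439.

Brown, H.~R. (1986). {\sl Found.\ Phys.} {\bf 16}, 857.

Busch, P. (1998). Can `unsharp objectification' solve the quantum
measurement problem?, {\sl Int.\ J.\ Theor.\ Phys.} {\bf 37}, 241;
arXiv:quant-ph/9802011.

Busch, P., and Jaeger, G. (2010). Unsharp quantum reality,
arXiv:1005.0604, Section 3.5.

Busch, P., and Shimony, A. (1996). {\sl Stud.\ Hist.\ Phil.\ Mod.\
Phys.} {\bf 27}, 397.

Cao, Z., Zhou, H., and Ma, X. (2015). {\sl New J.\ Phys.} {\bf 17},
125011.

Curran, F., Moradi, M., Senno, G., Stobinska, M., and Ac\'{\i}n, A.
(2025). Maximal intrinsic randomness of noisy quantum measurements,
arXiv:2506.22294.

D'Avino, R., Mugnai, A., Navascu\'es, M., Ac\'{\i}n, A., and Senno, G.
(2026). A semi-definite programming formulation of the device-dependent
guessing probability, arXiv:2606.12079.

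Falconi, M., Fermanian Kammerer, C., and Gautier, R. (2026). Measuring a
quantum system thanks to the correspondence principle, arXiv:2606.21211.

Fine, A. (1970). {\sl Phys.\ Rev.\ D} {\bf 2}, 2783.

Gr\"ubl, G. (2003). The quantum measurement problem enhanced, {\sl
Phys.\ Lett.\ A} {\bf 316}, 153; arXiv:quant-ph/0202101.

Hughston, L.~P., Jozsa, R., and Wootters, W.~K. (1993). {\sl Phys.\
Lett.\ A} {\bf 183}, 14.

Niu, C.-S., and Griffiths, R.~B. (1999). {\sl Phys.\ Rev.\ A} {\bf 60},
2764.

Powers, R.~T., and St\o rmer, E. (1970). {\sl Commun.\ Math.\ Phys.}
{\bf 16}, 1.

Senno, G., Strohm, T., and Ac\'{\i}n, A. (2023). {\sl Phys.\ Rev.\
Lett.} {\bf 131}, 130202.

Shimony, A. (1974). {\sl Phys.\ Rev.\ D} {\bf 9}, 2321.

Sion, M. (1958). {\sl Pacific J.\ Math.} {\bf 8}, 171.

Stein, H. (1997). In: {\sl Potentiality, Entanglement and
Passion-at-a-Distance}, eds.\ R.~S.~Cohen, M.~Horne, J.~Stachel, Kluwer,
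Dordrecht.

Wigner, E.~P. (1963). {\sl Am.\ J.\ Phys.} {\bf 31}, 6.

\endgroup
\end{document}
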